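\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\Tr}{\operatorname{Tr}}
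\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\CE}{\operatorname{CE}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\HOM}{{{\mathcal H}om}}

\begin{document}

\title{$L_{\infty}$ liftings of semiregularity maps of optimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sF$ be a coherent sheaf on a complex manifold $X$, and assume that $X$ is compact or that $\sF$ has a finite locally free resolution. We lift the $q$th semiregularity map of $\sF$ to an explicit $L_\infty$ morphism whose components vanish beyond the first $q+1$, and we show that this bound is optimal for every $q$. Conversely, if the resolution has a term of rank at least $\ell$, then every continuous $L_\infty$ morphism with $\ell$ components and abelian target factors in cohomology through the first $\ell$ semiregularity maps. For $X$ compact we classify the scalar valued morphisms of this kind up to homotopy.
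\end{abstract}

\maketitle

\section{Introduction}

Buchweitz and Flenner \cite{BF} attach to a coherent sheaf $\sF$ on a complex manifold $X$, with Atiyah class $\At(\sF)$, the semiregularity maps
\[ \sigma_q\colon \Ext^*_X(\sF,\sF)\to H^{q+*}(X,\Omega^q_X),\qquad
\sigma_q(a)=\frac{(-1)^q}{q!}\Tr(\At(\sF)^q\circ a).\]
In deformation theory one composes $\sigma_q$ with the inclusion of $\Omega^q_X$ in the truncated holomorphic de Rham complex, obtaining
\[ \tau_q\colon \Ext^*_X(\sF,\sF)\to \bH^*(X,\Omega_X^{\le q}[2q]).\]
On a compact K\"ahler manifold $\sigma_q$ and $\tau_q$ have the same kernel.

If $\sE^*\to\sF$ is a finite locally free resolution, the deformations of $\sF$ are governed by the DG-Lie algebra $L=A^{0,*}_X(\HOM^*_{\Oh_X}(\sE^*,\sE^*))$. A \emph{lifting} of a linear map defined on $H^*(L)=\Ext^*_X(\sF,\sF)$ is an $L_\infty$ morphism $g=(g_1,g_2,\ldots)$ from $L$ to an abelian DG-Lie algebra such that $g_1$ induces the given map. A map with a lifting annihilates all obstructions. We say that $g$ has \emph{length} $\le\ell$ if $g_n=0$ for $n>\ell$.

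Lepri and Manetti \cite{LM} used a connection on $\sE^*$ to write down a lifting of $\tau_1$ of length $\le 3$. Bandiera, Lepri and Manetti \cite{BLM} then obtained from Chern--Simons theory a lifting of every $\tau_q$, of length $\le 2q+1$. In the algebraic setting, Pridham \cite{Pri} realises $\tau_q$ as the tangent map of a morphism of derived deformation functors, and Hennion \cite{Hen} identifies the tangent map of $B\GL\to K$ with the Loday--Quillen--Tsygan trace. These last two constructions are homotopical, and are not concerned with the length of a morphism defined on $L$.

The purpose of this paper is to find the optimal length, and to determine which linear maps have a lifting of a given length. We also replace locally free resolutions, which need not exist, by \emph{Dolbeault resolutions}: these are graded smooth vector bundles $E=\oplus E^i$ with a flat $\debar$-superconnection (Definition~\ref{def.res}). Every finite locally free resolution is one, and by a theorem of Block \cite{Block} every coherent sheaf on a compact complex manifold has one. In the following statements $L=A^{0,*}_X(\End E)$ is the DG-Lie algebra of a Dolbeault resolution of $\sF$.

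\begin{theorem}[=Theorem~\ref{thm.lift}]\label{thm.A}
On every complex manifold $X$ and for every $q\ge0$, the map $\tau_q$ has an explicit lifting
\[ g\colon L\rightsquigarrow \frac{A^{*,*}_X}{A^{>q,*}_X}[2q]\]
of length $\le q+1$.
\end{theorem}

Thus two components are enough for $\tau_1$. The bound $q+1$ is attained, for every $q$, by a vector bundle on a projective manifold (Corollary~\ref{cor.optimal}). This follows from a converse, which characterises the semiregularity maps by the existence of liftings of bounded length.

\begin{theorem}[=Theorems~\ref{thm.converse} and~\ref{thm.projective}]\label{thm.B}
Assume that some $E^i$ has rank $\ge\ell$. For $a\in\Ext^*_X(\sF,\sF)$ the following are equivalent:
\begin{enumerate}
\item $\tau_0(a)=\cdots=\tau_{\ell-1}(a)=0$;
\item $g_1(a)=0$ in cohomology, for every continuous $L_\infty$ morphism $g$ of length $\le\ell$ from $L$ to an abelian DG-Lie algebra.
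\end{enumerate}
If $X$ is projective and the resolution is locally free, the word continuous may be omitted.
\end{theorem}

The rank condition can always be achieved by adding the acyclic complex $\Oh_X^\ell\to\Oh_X^\ell$ to the resolution. It cannot be omitted: for $\ell=2$ it is sharp (Example~\ref{ex.rank}). We do not claim that it is sharp for larger $\ell$.

On compact manifolds we can describe the whole morphism. Recall that an $L_\infty$ morphism $L\rightsquigarrow\C[m]$ is a Chevalley--Eilenberg cocycle, so that such morphisms can be multiplied.

\begin{theorem}[=Theorem~\ref{thm.class}]\label{thm.C}
Let $X$ be compact and assume that some $E^i$ has rank $\ge\ell$. Modulo coboundaries of continuous cochains of length $\le\ell$, every continuous $L_\infty$ morphism $L\rightsquigarrow\C[m]$ of length $\le\ell$ is, in a unique way, a polynomial of total length $\le\ell$ in certain Chern--Simons cocycles. These are indexed by bases of the spaces $\bH^j(X,\Omega_X^{\le q})$, $j,q\ge0$, and are counted with length $2q+1-\min(j,q)$.
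\end{theorem}

Our starting point is the Chern--Simons cochain of Quillen \cite{Qui} and of \cite{BLM}. We compute it in the de Rham algebra of the graded algebra $A^{0,*}_X$, which is larger than $A^{*,*}_X$. There one can pass to $q$-forms modulo exact forms without losing information on $\tau_q$, and this kills all components beyond the first $q+1$. The reason is the Euler derivation, familiar in cyclic homology from \cite{Good}.

The converse combines the Hochschild--Kostant--Rosenberg (HKR) theorem with the invariant theory of Loday--Quillen and Tsygan \cite{LQ,Tsy}, globalised by the method of Bott and Segal \cite{BS}. Related computations for gauge algebras and for Dolbeault algebras are in \cite{Mia,GW}. Cochains of finite length belong to the homology theories of the second kind of \cite{PP}, for which Chern--Weil formulas are given in \cite{BW}.

\subsection{Notation}
Manifolds are connected and second countable. We write $A=A^{0,*}_X$ for the Dolbeault algebra and $H^*_{dR}(X)$ for complex de Rham cohomology. Commutators, traces and symmetric powers are graded, $\pm$ stands for a Koszul sign, and $\Sym^+=\oplus_{k\ge1}\Sym^k$. Spaces of smooth sections carry the $C^\infty$ topology. An $L_\infty$ morphism is \emph{continuous} if its target is a complex of Fr\'echet spaces and all its components are continuous. The letter $\ell$ denotes a positive integer.

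\section{Connections and the de Rham algebra of the Dolbeault complex}
\label{sec.connection}

\begin{definition}\label{def.res}
A \emph{Dolbeault resolution} of a coherent sheaf, or of a bounded complex with coherent cohomology, $\sF$ consists of a $\Z$-graded smooth complex vector bundle $E\neq0$ of finite rank, an operator $\delta$ of degree $1$ on $P=A^{0,*}_X(E)$ such that
\[ \delta^2=0,\qquad [\delta,a]=\debar a\quad(a\in A),\]
and an isomorphism, in the derived category of $\Oh_X$-modules, between $\sF$ and the complex of sheaves defined by $(P,\delta)$.
\end{definition}

Block \cite{Block} proved that $(P,\delta)$ is locally isomorphic to the Dolbeault complex of a finite complex of holomorphic vector bundles, and that for $X$ compact every $\sF$ has a Dolbeault resolution; see also \cite[Sections 5 and 6]{BSW}. We fix one, and put
\[ L=\End_A(P)=A^{0,*}_X(\End E).\]
This is an associative DG-algebra, with differential $[\delta,-]$ and cohomology $\Ext^*_X(\sF,\sF)$. We also fix a connection $\nabla$ on $E$ which preserves every $E^i$. Its $(1,0)$-part is a connection on each term of the complex of flat $\Oh_X$-modules defined by $P$, so $[\delta,\nabla^{1,0}]$ represents the Atiyah class. For a locally free resolution this is the Atiyah cocycle of \cite{LM}.

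The algebra $A$ is the algebra of functions on a graded manifold, with local coordinates $z_i,\bar z_i$ of degree $0$ and $\theta_i=d\bar z_i$ of degree $1$. Let $(D,\dd)$ be the de Rham algebra of this graded manifold. Locally $D$ is freely generated over $A$ by the odd elements $\dd z_i,\dd\bar z_i$ and the even elements $\dd\theta_i$. We have $D=\oplus D^{p,w}$, where the \emph{form degree} $p$ counts the symbols $\dd$, the \emph{weight} $w$ counts the symbols $\theta$, and the total degree is $p+w$. Thus $D^{0,*}=A$, while $D^{*,0}$ is the usual de Rham algebra of $X$.

The operator $\debar$ extends to a square zero derivation of $D$, of bidegree $(0,1)$, which anticommutes with $\dd$. There is a morphism of bidifferential algebras
\[ \pi\colon (D,\dd,\debar)\to (A^{*,*}_X,\de,\debar),\qquad \pi(a)=a,\quad \pi(\dd a)=\de a\qquad(a\in A).\]
Consider the complexes, graded by total degree,
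\[ T_q=\left(\frac{D}{D^{>q,*}},\ \dd+\debar\right),\qquad M_q=\left(\frac{D^{q,*}}{\dd D^{q-1,*}},\ \debar\right),\]
and the projection $\rho\colon T_q\to M_q$, which kills $D^{<q,*}$.

\begin{lemma}\label{lem.derham}
\begin{enumerate}
\item The map $\pi\colon T_q\to A^{*,*}_X/A_X^{>q,*}$ is a quasi-isomorphism.
\item The complex $(D^{*,w},\dd)$ is acyclic for $w>0$, and $M_q$ is a complex of Fr\'echet spaces.
\item The map $\rho$ is an isomorphism in cohomology in degrees $\ge q$.
\item There is a morphism of complexes $s\colon M_q\to T_q$ with $\rho s=\Id$. It can be chosen continuous if $X$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locally, $(D,\debar)$ is the tensor product of $(A^{*,*}_X,\debar)$ with the Koszul complex $\C[\dd\bar z_i,\dd\theta_i]$, $\debar\dd\bar z_i=-\dd\theta_i$, and $\pi$ is the augmentation of the second factor. All sheaves are fine, so $D^{p,*}\to A^{p,*}_X$ is a quasi-isomorphism for every $p$.

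(2) Let $\iota$ be the contraction with the Euler vector field $\sum\theta_i\,\de/\de\theta_i$. Then $[\dd,\iota]$ is multiplication by the weight, so in weight $w>0$ the operator $h=\iota/w$ satisfies $\dd h+h\dd=\Id$. The subspace $\dd D^{q-1,w}$ is closed: for $w>0$ it is the kernel of $\dd$, and for $w=0$ this follows from de Rham's theorem.

(3) The kernel of $\rho$ is $D^{<q,*}\oplus\dd D^{q-1,*}$. Its part of positive weight is a subcomplex, which is acyclic by (2). The quotient is a truncation of the de Rham complex of $X$, with no cohomology in degrees $\ge q$.

(4) Define a linear section $s_0\colon M_q\to D^{q,*}$ by $s_0=h\dd$ in positive weight, and arbitrarily in weight $0$. If $X$ is compact, take in weight $0$ the representative orthogonal to the exact forms. Put
\[ s=\sum_{k=0}^q(-h\debar)^ks_0 ,\]
which makes sense because $\debar$ raises the weight. Given $\omega\in M_q$, let $y_p$ and $v_p$ be the components of form degree $p$ of $s\omega$ and of $(\dd+\debar)s\omega$. Then
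\[ v_p=\debar y_p+\dd y_{p-1}=(\Id-\dd h)\debar y_p=h\dd\debar y_p .\]
Hence $v_q=s_0\debar\omega$, and $v_p=-h\debar\dd y_p=-h\debar v_{p+1}$ for $p<q$. This says that $(\dd+\debar)s\omega=s\debar\omega$.
\end{proof}

We extend $\nabla$ and $\delta$ to $D\otimes_AP$ by the Leibniz rule, with respect to $\dd$ and $\debar$ respectively. The curvature
\[ R=(\nabla+\delta)^2=u+\nabla^2,\qquad u=[\delta,\nabla],\]
is $D$-linear, and so belongs to $D\otimes_AL$. Here $u$ has form degree $1$, $\nabla^2$ has form degree $2$, and $\pi(u)=[\delta,\nabla^{1,0}]$. In a local frame $\nabla+\delta$ differs from $\dd+\debar$ by a matrix, so the trace $\Tr\colon D\otimes_AL\to D$ satisfies
\begin{equation}\label{equ.trace}
\Tr[\nabla+\delta,y]=(\dd+\debar)\Tr y .
\end{equation}

\section{From connections to $L_\infty$ morphisms of length $q+1$}
\label{sec.lifting}

We use the formalism of \cite[Section 1]{Qui}, which takes care of the signs. Let $\mathcal{B}=\oplus_{n\ge0}L[1]^{\otimes n}$ be the tensor coalgebra and let $x\in\Hom^1(\mathcal{B},L)$ be the projection onto $L[1]$. The bar differential $Q=Q_0+Q_1$ is the coderivation of $\mathcal{B}$ determined by the identity
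\begin{equation}\label{equ.twisting}
[\delta,x]+xQ+x^2=0
\end{equation}
in the convolution algebra. The part $Q_0$ comes from the differential of $L$ and preserves the number $n$ of \emph{letters}. The part $Q_1$ comes from the product and lowers $n$ by one.

The symmetric tensors and the cyclically invariant tensors form subcomplexes
\[ \CE(L)=\bigoplus_{n\ge1}\CE_n(L)\ \subset\ C(L)=\bigoplus_{n\ge1}C_n(L)\ \subset\ \mathcal{B}.\]
Summing over the group identifies coinvariants with invariants. In this way $\CE(L)$ becomes the Chevalley--Eilenberg complex $\Sym^+(L[1])$, and $C(L)$ becomes Connes' complex of cyclic words $(a_1,\ldots,a_n)$, shifted by one. An $L_\infty$ morphism from $L$ to an abelian DG-Lie algebra $N$ is a morphism of complexes $\CE(L)\to N[1]$. It has length $\le\ell$ when it vanishes on $\CE_n(L)$ for $n>\ell$.

In the convolution algebra $\Hom^*(\mathcal{B},D\otimes_AL)$ write $\nabla x=[\nabla,x]$, regard $R$ as a cochain supported in $n=0$, and put
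\[ R_t=u+\nabla^2+t\,\nabla x+(t^2-t)x^2 .\]
For a cochain $f$ let $\tr(f)$ be the restriction of $\Tr\circ f$ to $C(L)$. We define
\[ \cs_q=\frac{(-1)^q}{q!}\int_0^1\tr(R_t^q\,x)\,dt\ \in\Hom^{2q+1}(C(L),T_q),\qquad \kappa_q=\rho\circ\cs_q .\]

\begin{proposition}\label{prop.kappa}
The cochains $\cs_q$ and $\kappa_q$ are cocycles. Moreover:
\begin{enumerate}
\item for $a\in L$ we have $\cs_q(a)=\frac{(-1)^q}{q!}\Tr(u^qa)$; if $a$ is closed, then $\kappa_q(a)$ is exact if and only if $\tau_q(a)=0$;
\item $\kappa_q$ vanishes on $C_n(L)$ for $n>q+1$;
\item the restriction $\varepsilon_q$ of $\kappa_q$ to $C_{q+1}(L)$ kills $Q_1C_{q+2}(L)$ and does not depend on $\delta$. If $P=A$ and $\nabla=\dd$, then
\[ \varepsilon_q(a_0,\ldots,a_q)=\pm\frac1{q!}\,a_0\,\dd a_1\cdots\dd a_q .\]
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is the usual transgression argument \cite{Qui,BLM}. The derivation $\mathcal{D}f=[\nabla+\delta,f]-(-1)^{\deg f}fQ$ satisfies $\mathcal{D}^2=[R,-]$ and $\mathcal{D}R=0$. By \eqref{equ.twisting} we have $\mathcal{D}x=\nabla x-x^2$, so that $R_t=R+t\mathcal{D}x+t^2x^2$. For $\mathcal{D}_t=\mathcal{D}+t[x,-]$ it follows that $\mathcal{D}_tR_t=0$ and $\frac{d}{dt}R_t=\mathcal{D}_tx$. Since $\tr$ kills commutators,
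\[ \frac{d}{dt}\tr(R_t^{q+1})=(q+1)\tr\big(\mathcal{D}(R_t^qx)\big).\]
By \eqref{equ.trace}, the coboundary of $\cs_q$ is therefore a multiple of $\tr((R+\nabla x)^{q+1}-R^{q+1})$. This has form degree $>q$, and vanishes in $T_q$.

(1) The component with one letter is $\frac{(-1)^q}{q!}\Tr(R^qa)$, and $R^q=u^q$ modulo $D^{>q,*}$. For $a$ closed, the image under $\pi$ represents $\tau_q(a)$. Since $D^{q,*}$ lies in degrees $\ge q$, the last claim follows from Lemma~\ref{lem.derham}.

(2) Consider a monomial of $R_t^qx$ in which the factors $u$, $\nabla^2$, $\nabla x$ and $x^2$ of $R_t^q$ occur $i$, $j$, $k$ and $m$ times. Then $i+j+k+m=q$. The monomial contributes to $\kappa_q$ only if its form degree $i+2j+k$ equals $q$, that is, only if $j=m$. In that case the number of letters is
\[ 1+k+2m=1+k+j+m=q+1-i .\]

(3) The first claim is the cocycle condition on $C_{q+2}(L)$. The monomials with $q+1$ letters have $i=0$, so they do not involve $\delta$. If $P=A$ and $\nabla=\dd$, then $\nabla^2=0$ and $\varepsilon_q=\frac{(-1)^q}{(q+1)!}\tr((\dd x)^qx)$. The $q+1$ cyclic permutations of a word give the same contribution modulo exact forms.
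\end{proof}

\begin{theorem}\label{thm.lift}
For every $q\ge0$, the restriction of $\pi s\kappa_q$ to $\CE(L)$ is an $L_\infty$ morphism
\[ g\colon L\rightsquigarrow \frac{A^{*,*}_X}{A^{>q,*}_X}[2q]\]
of length $\le q+1$ which lifts $\tau_q$. It can be chosen continuous if $X$ is compact.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.derham} and Proposition~\ref{prop.kappa}, $g$ is an $L_\infty$ morphism of length $\le q+1$, and it is continuous when $s$ is. If $a\in L$ is closed, the cocycle $\omega=\cs_q(a)$ lies in degrees $\ge q$. There $\rho$ is injective in cohomology, so $s\rho\omega$ is cohomologous to $\omega$. Hence $g_1(a)=\pi s\rho\omega$ represents $\tau_q(a)$.
\end{proof}

\begin{example}
For $q=1$ we find
\[ \cs_1=-\tr\left(ux+\tfrac12(\nabla x)x\right)+\tfrac16\tr(x^3).\]
After applying $\pi$, the three terms correspond to the three components of the morphism of \cite{LM}. The cocycle $\kappa_1$ consists of the first two terms, read in $D^{1,*}/\dd A$.
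\end{example}

\section{From $L_\infty$ morphisms to semiregularity maps}
\label{sec.converse}

In this section tensor products are completed, unless otherwise stated. Thus $L^{\otimes n}$ is the space of smooth sections of a vector bundle on $X^n$. Continuous multilinear maps to Fr\'echet spaces, such as the components of $\kappa_q$, extend to it.

Let $K=\oplus_{n\ge1}K_n$ be a bicomplex such as $\CE(L)$ or $C(L)$. We write $H_n(K)$ for the homology of $Q_1$ at $K_n$; it is a complex with differential $Q_0$. Put
\[ K_{\le\ell}=K\Big/\Big(Q_1K_{\ell+1}\oplus\bigoplus_{n>\ell}K_n\Big).\]
A morphism of complexes which vanishes on $K_n$ for every $n>\ell$ factors through $K_{\le\ell}$. The kernel of $K_{\le n}\to K_{\le n-1}$ is $(K_n/Q_1K_{n+1})\oplus Q_1K_n$, so there is a natural quasi-isomorphism
\begin{equation}\label{equ.tower}
H_n(K)\hookrightarrow\ker(K_{\le n}\to K_{\le n-1}).
\end{equation}
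We shall prove that a class killed by $\tau_0,\ldots,\tau_{\ell-1}$ becomes exact in $C(L)_{\le\ell}$, and then in $\CE(L)_{\le\ell}$.

We use Morita invariance \cite[1.2.4, 1.2.7, 2.2.9]{Lod} and the comparison of the various complexes computing cyclic homology \cite[Section 2.1]{Lod}. These results rest on explicit homotopies, which permute letters, multiply them and insert fixed elements. They therefore hold for graded algebras, for completed tensor products, and in the presence of further tensor factors that are left untouched.

Let $HH_q(L)$ and $HC_q(L)=H_{q+1}(C(L))$ be the Hochschild and cyclic homology of the graded algebra $L$, its differential being ignored. They are graded by \emph{weight}, the sum of the degrees in $L$ of the letters. We denote by $\mathsf{I}\colon HH_q\to HC_q$ and $\mathsf{S}\colon HC_q\to HC_{q-2}$ the maps of Connes' exact sequence. Note that $H^p_{dR}(X)$ is a subspace of the weight zero part of $M_p$.

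\begin{lemma}\label{lem.cyclic}
The space $HH_q(L)$ vanishes in negative weights. The map
\[ (\varepsilon_q,\ \varepsilon_{q-2}\mathsf{S},\ \varepsilon_{q-4}\mathsf{S}^2,\ldots)\colon
HC_q(L)\to M_q\oplus H^{q-2}_{dR}(X)\oplus H^{q-4}_{dR}(X)\oplus\cdots\]
is an isomorphism, under which the image of $\mathsf{I}$ corresponds to $M_q$. In particular $\mathsf{I}$ is surjective in positive weights.
\end{lemma}

\begin{proof}
Suppose first that $P=A$ and $\nabla=\dd$. We claim that the HKR map $a_0\otimes\cdots\otimes a_q\mapsto\pm\frac1{q!}a_0\dd a_1\cdots\dd a_q$ induces an isomorphism $HH_q(A)\simeq D^{q,*}$. The corresponding statement for $C^\infty(X)$ is Connes' theorem \cite{Con}, see \cite{Pfl,Tel} for noncompact $X$. It also holds for a free graded commutative algebra \cite[Section 5.4]{Lod}, in particular for an exterior algebra $\Lambda\C^m$. By the Eilenberg--Zilber theorem it holds for $C^\infty(X)\otimes\Lambda\C^m$. The bundle of $(0,1)$-forms is a direct summand of a trivial bundle, so for some $m$ the graded algebra $A$ is a retract of $C^\infty(X)\otimes\Lambda\C^m$. The claim follows by naturality.

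The HKR map sends Connes' operator to $\dd$, so it is a quasi-isomorphism of mixed complexes. As in \cite[Section 2.3 and 3.4.12]{Lod}, we get
\[ HC_q(A)\simeq M_q\oplus H^{q-2}(D,\dd)\oplus H^{q-4}(D,\dd)\oplus\cdots,\]
where cohomology is indexed by form degree. The first summand is the image of $\mathsf{I}$, and $\mathsf{S}$ is the obvious inclusion on the others. The first projection is $\varepsilon_q$ up to sign, by Proposition~\ref{prop.kappa}, and $H^p(D,\dd)=H^p_{dR}(X)$ by Lemma~\ref{lem.derham}. This proves the lemma for $A$.

In general, give $P\oplus A$ the connection $\nabla\oplus\dd$. Both $P$ and $A$ are finitely generated projective generators over $A$. By Morita invariance, the two corner inclusions
\[ L\to\End_A(P\oplus A)\leftarrow A\]
induce isomorphisms on $HH_*$ and $HC_*$. They preserve weights and commute with $\mathsf{I}$, $\mathsf{S}$ and the maps $\varepsilon_q$.
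\end{proof}

\begin{proposition}\label{prop.zigzag}
Let $a\in L^i$ be a cocycle with $\tau_q(a)=0$ for every $q<\ell$. Then $a$ is exact in $C(L)_{\le\ell}$.
\end{proposition}

\begin{proof}
We construct cohomologous cocycles $c_0=a,c_1,\ldots,c_\ell$ of $C(L)$ with $c_q\in C_{q+1}(L)$. This is enough, since $c_\ell$ maps to zero in $C(L)_{\le\ell}$. Such a $c_q$ has weight $i+q$ and is killed by both $Q_0$ and $Q_1$. If we can write
\begin{equation}\label{equ.step}
c_q=Q_0y+Q_1z,\qquad y\in C_{q+1}(L),\quad Q_1y=0,\quad z\in C_{q+2}(L),
\end{equation}
then we may take $c_{q+1}=c_q-Q(y+z)=-Q_0z$.

As long as $i+q<0$, we perform this step in the Hochschild complex, with $y=0$, and project the result to $C(L)$. This is possible because $HH_q(L)$ vanishes in negative weights. Consequently the class $[c_q]\in HC_q(L)$ lies in the image of $\mathsf{I}$ when $i+q=0$. When $i+q>0$ it does so by Lemma~\ref{lem.cyclic}.

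Now let $i+q\ge0$ and $q<\ell$. The element $\varepsilon_q(c_q)=\kappa_q(c_q)$ is cohomologous to $\kappa_q(a)$, so it is exact in $M_q$. By Lemma~\ref{lem.cyclic}, $\varepsilon_q$ identifies the image of $\mathsf{I}$ with $M_q$. Since $\kappa_q$ is a cocycle, it identifies $Q_0$ with the differential of $M_q$, up to sign. Hence $[c_q]=Q_0[y]$ for some $Q_1$-cycle $y$, which is \eqref{equ.step}.
\end{proof}

For an algebra $B$, not necessarily unital, put $G(B)=\Sym^+(C(B))$. It is graded by the total number of letters, and its differentials are induced by those of $C(B)$. The inclusion $\CE(B)\subset C(B)$ extends uniquely to a morphism of DG-coalgebras
\[ \Theta\colon\CE(B)\to G(B),\qquad
\Theta(b_1\odot\cdots\odot b_n)=\sum_{\sigma\in\Sigma_n}\pm\prod_{(i_1\cdots i_k)\text{ cycle of }\sigma}(b_{i_1},\ldots,b_{i_k}).\]
We need the following variant of the Loday--Quillen--Tsygan theorem. The local part of the proof follows \cite{LQ}.

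\begin{proposition}\label{prop.LQT}
If some $E^i$ has rank $\ge\ell$, then $\Theta\colon H_n(\CE(L))\to H_n(G(L))$ is an isomorphism for $n\le\ell$. Hence $\CE(L)_{\le\ell}\to G(L)_{\le\ell}$ is a quasi-isomorphism. Both statements also hold with algebraic tensor products.
\end{proposition}

\begin{proof}
The second statement follows from the first by \eqref{equ.tower}. In the rest of the proof the only differential is $Q_1$, and degree means number of letters. Let $G'(B)=\Sym^{\ell+1}(C_1(B))\subset G_{\ell+1}(B)$, a subspace on which $Q_1$ vanishes. Let $\Gamma(B)$ be the mapping cone of
\[ \CE(B)\oplus G'(B)\to G(B),\]
the sum of $\Theta$ and the inclusion. It suffices to show that $\Gamma(L)$ is acyclic in degrees $\le\ell+1$.

For $U\subset X$ open, let $L_U\subset L$ and $A_U\subset A$ be the ideals of elements whose support, a closed subset of $X$, lies in $U$. In the completed case, their $n$th tensor powers are by definition the sections on $X^n$ supported in $Z^n$, for some $Z\subset U$ closed in $X$. In both cases every chain has a \emph{local unit}: a function supported in $U$ and equal to $1$ on $Z$.

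\smallskip
\emph{Local step.} Suppose that every $E^i$ is trivial on $U$, and put $B=L_U$, $J=A_U$. After shifting the degrees of $E$ we have $B=\End(\C^\ell\oplus W)\otimes J$, with $\C^\ell$ in degree $0$ and $W$ a graded vector space. We show that $\Gamma(B)$ is acyclic in degrees $\le\ell+1$.

The Morita homotopy of \cite[1.2.4]{Lod} and the contraction of the bar complex each insert the unit once, and on a given chain the unit can be replaced by a local unit. Hence the matrix trace $C(B)\to C(J)$ is a quasi-isomorphism. Applying it to one factor at a time, we see that so is $G(B)\to G(J)$.

The group $\GL_\ell$ acts semisimply on $\CE(B)$. An element $\xi$ of its Lie algebra acts on a chain with local unit $\chi$ as the inner derivation by $\xi\otimes\chi$, hence trivially in homology. Therefore the projection $\CE(B)\to\CE(B)_{\GL_\ell}$ is a quasi-isomorphism.

Consider the stable complex
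\[ \Xi=\varinjlim_r\ \CE\big(\End(\C^r\oplus W)\otimes J\big)_{\GL_r}.\]
We recall the fundamental theorems of invariant theory \cite{Pro}, \cite[Chapter 9]{Lod}. The coinvariants of $(\C^r)^{\otimes k}\otimes(\C^{r\vee})^{\otimes k'}$ vanish unless $k=k'$, and then the $k!$ contractions embed them in $\C[\Sigma_k]$. The image is everything if $k\le r$, and it is the kernel of the sign character if $k=r+1$. It follows that
\[ \Xi=\Sym^+\Big(C(J)\oplus\bigoplus_{k\ge1}\End(W)\otimes J[1]^{\otimes k}\Big)\]
as a graded space. The two summands consist of \emph{closed} and \emph{open words}, represented respectively by
\[ e_{12}a_1\odot e_{23}a_2\odot\cdots\odot e_{k1}a_k,\qquad
(w\otimes e_1^\vee)a_1\odot e_{12}a_2\odot\cdots\odot(e_{k-1}\otimes w^\vee)a_k .\]
Here $a_j\in J$, $w\in W$, $w^\vee\in W^\vee$, an open word with one letter is an element of $\End(W)\otimes J$, and the words of a monomial use disjoint sets of indices.

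On these representatives the differential has two kinds of terms. Some multiply adjacent letters of a word: they give the cyclic differential on closed words and the bar differential on open words. The others contract $W^\vee$ with $W$: they join two open words or close one, and so lower the number of open words. Filter $\Xi$ by this number. All graded pieces with at least one open word are acyclic, because the bar complex of $J$ is contracted by local units. The remaining subcomplex is $G(J)$, and the map $\Xi\to G(J)$ given by $\Theta$ and the matrix trace is the identity on it. So $\Xi\to G(J)$ is a quasi-isomorphism.

Finally, consider the morphism of complexes
\begin{equation}\label{equ.stable}
\CE(B)_{\GL_\ell}\oplus G'(B)\to\Xi ,
\end{equation}
given on $G'(B)$ by the trace $G'(B)\twoheadrightarrow G'(J)\subset\Xi$. A chain with $n$ letters involves at most $n$ factors $\C^\ell$, so \eqref{equ.stable} is bijective in degrees $\le\ell$. In degree $\ell+1$, the first summand maps onto $\Xi$ except in the part where all letters lie in $\End(\C^\ell)\otimes J$. There its image corresponds to the kernel of the sign character. A complement is spanned by the identity permutation, which corresponds to $G'(J)$. Thus \eqref{equ.stable} is surjective in degree $\ell+1$, and its cone is acyclic in degrees $\le\ell+1$. By the three quasi-isomorphisms above, the same holds for $\Gamma(B)$.

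\smallskip
\emph{Global step.} There are finitely many open sets $U_\alpha$, on which every $E^i$ is trivial, and functions $\chi_\alpha$ supported in $U_\alpha$, such that any $\ell+1$ points of $X$ lie in one of the sets $\{\chi_\alpha=1\}$. On a compact manifold this follows by surrounding the points with disjoint balls and using the compactness of the $(\ell+1)$st power. In general, the bundles $E^i$ are pulled back from a product of Grassmannians, and we pull back the $U_\alpha$ and the $\chi_\alpha$.

Order the indices. For $n\le\ell+1$ the functions
\[ \chi_\alpha^{\otimes n}\prod_{\beta<\alpha}(1-\chi_\beta^{\otimes n})\]
form a partition of unity on $X^n$ and belong to the algebraic tensor power of $C^\infty(X)$. The one of index $\alpha$ maps $L_U^{\otimes n}$ into $L_{U\cap U_\alpha}^{\otimes n}$. The usual homotopy then shows that the augmented \v{C}ech complex of $U\mapsto L_U^{\otimes n}$ is exact. Taking coinvariants of finite groups, we find that
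\[ \cdots\to\bigoplus_{\alpha,\beta}\Gamma_n(L_{U_\alpha\cap U_\beta})\to\bigoplus_\alpha\Gamma_n(L_{U_\alpha})\to\Gamma_n(L)\to0\]
is exact for $n\le\ell+1$. So every cycle of $\Gamma(L)$ of degree $\le\ell+1$ lifts to a cycle of the total \v{C}ech complex. By the local step this lift is a boundary.
\end{proof}

\begin{theorem}\label{thm.converse}
Assume that some $E^i$ has rank $\ge\ell$, and let $a\in\Ext^*_X(\sF,\sF)$. Then $\tau_q(a)=0$ for every $q<\ell$ if and only if $g_1(a)=0$ in cohomology for every continuous $L_\infty$ morphism $g\colon L\rightsquigarrow N$ of length $\le\ell$ with $N$ abelian.
\end{theorem}

\begin{proof}
For the ``if'' part, use the morphisms $\kappa_q\colon L\rightsquigarrow M_q[2q]$ with $q<\ell$, and Proposition~\ref{prop.kappa}.

Conversely, we may assume that $a$ is represented by a homogeneous cocycle. By Proposition~\ref{prop.zigzag} this cocycle is exact in $C(L)_{\le\ell}$, hence in $G(L)_{\le\ell}$. Since $\Theta$ is the identity on words of one letter, Proposition~\ref{prop.LQT} shows that it is exact in $\CE(L)_{\le\ell}$. Every $g$ as in the statement factors through this complex.
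\end{proof}

For the rest of the section let $X$ be compact. Put
\[ V=\bigoplus_{q\ge0}\bH^*(X,\Omega_X^{\le q})[2q+1],\]
and assign the length $2q+1-\min(j,q)$ to the summand $\bH^j(X,\Omega_X^{\le q})$. We define a continuous morphism of complexes $\Psi\colon C(L)\to V$, summand by summand.

For $j\ge q$ the summand is $H^j(M_q)$. A complex of Fr\'echet spaces with finite dimensional cohomology has closed coboundaries. By Hahn--Banach there is then a continuous morphism $M_q\to H^*(M_q)$ inducing the identity in cohomology, and we compose it with $\kappa_q$.

For $j<q$ the summand is $H^j_{dR}(X)$. The operator $\mathsf{S}$ is induced by a natural chain map $C_{n+2}(L)\to C_n(L)$, built from products and cyclic permutations \cite{Kas}; in particular this map is continuous and commutes with $Q_0$. We compose $\kappa_j\mathsf{S}^{q-j}$ with a continuous retraction $M_j\to H^j_{dR}(X)$ that vanishes in positive weights.

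In both cases a component of assigned length $n$ vanishes on words with more than $n$ letters. Choose a basis of every summand. We call \emph{Chern--Simons cocycles} the coordinates of the restriction of $\Psi$ to $\CE(L)$.

\begin{theorem}\label{thm.class}
Let $X$ be compact and assume that some $E^i$ has rank $\ge\ell$. Let $g\colon L\rightsquigarrow\C[m]$ be a continuous $L_\infty$ morphism of length $\le\ell$. There is a unique graded commutative polynomial $f$ in the coordinates of $V$, without constant term and with all monomials of total length $\le\ell$, such that $g-f(\Psi)$ is the coboundary of a continuous cochain of length $\le\ell$.
\end{theorem}

\begin{proof}
Grade $\Sym^+V$ by total length, and let $(\Sym^+V)_{\le n}$ be its quotient by the part of length $>n$. The map $\Sym^+\Psi$ sends $G_n(L)$ into the part of length $\ge n$. So it induces compatible morphisms $G(L)_{\le n}\to(\Sym^+V)_{\le n}$. We claim that they are quasi-isomorphisms. By \eqref{equ.tower} we have to check this for the maps $H_n(G(L))\to(\Sym^+V)_n$.

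By Lemma~\ref{lem.cyclic}, the map $H_n(C(L))\to V_n$ is a quasi-isomorphism, and $Q_1$ has closed range on $C(L)$. Since $V_n$ is finite dimensional, $Q_0$ has closed range on $H_n(C(L))$. For complexes of nuclear Fr\'echet spaces with closed ranges, the homology of a completed tensor product is the completed tensor product of the homologies \cite[Corollary 5.3]{GLW}. Applying this first to $Q_1$ and then to $Q_0$ proves the claim. It also shows that $H_n(G(L))$ is Hausdorff.

By Proposition~\ref{prop.LQT}, the subspace $Q_1\CE_{\ell+1}(L)$ is closed, so $\CE(L)_{\le\ell}$ is a complex of Fr\'echet spaces. Moreover
\[ \Phi=(\Sym^+\Psi)\circ\Theta\colon\CE(L)_{\le\ell}\to(\Sym^+V)_{\le\ell}\]
is a continuous quasi-isomorphism onto a finite dimensional space. Thus there is a unique linear form $f$ on this space such that $g-f\Phi$ vanishes on all cocycles. By the open mapping and Hahn--Banach theorems, this vanishing is equivalent to $g-f\Phi=\psi Q$ for a continuous linear form $\psi$ on $\CE(L)_{\le\ell}$. Such forms are exactly the continuous cochains of length $\le\ell$ whose coboundary has length $\le\ell$. Finally, $\Phi$ is induced by a morphism of coalgebras, so $f\Phi$ is the polynomial $f$ evaluated on the coordinates of $\Psi$.
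\end{proof}

\section{The minimal length of a lifting}
\label{sec.minimal}

\begin{corollary}\label{cor.factor}
Let $X$ be compact, let $N$ be a complex of Fr\'echet spaces, and let $\lambda\colon\Ext^*_X(\sF,\sF)\to H^*(N)$ be a linear map of degree $0$. If $\lambda$ factors through $(\tau_0,\ldots,\tau_{\ell-1})$, then it has a continuous lifting of length $\le\ell$. The converse holds if some $E^i$ has rank $\ge\ell$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop.kappa}, such a $\lambda$ factors through the map induced in cohomology by $(\kappa_q)\colon L\rightsquigarrow\oplus_{q<\ell}M_q[2q]$. The target has finite dimensional cohomology, so every linear map from this cohomology to $H^*(N)$ is induced by a continuous morphism of complexes. The converse is Theorem~\ref{thm.converse}.
\end{proof}

For the semiregularity maps of a vector bundle the answer needs no condition on the rank.

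\begin{corollary}\label{cor.bundle}
Let $\sF$ be a holomorphic vector bundle of rank $r$ on a compact complex manifold, and let $L=A^{0,*}_X(\End\sF)$. The minimal length of a continuous lifting of $\tau_q$ is the least $m\ge0$ such that $\tau_q$ factors through $(\tau_0,\ldots,\tau_{m-1})$. We have $m\le\min(q+1,r)$.
\end{corollary}

\begin{proof}
Let $\mathcal{R}\in A_X^{\ge1,*}(\End\sF)$ be the curvature of a connection of type $(1,0)$. For $q\ge r$ the Cayley--Hamilton theorem gives $\mathcal{R}^q=\sum_{j<r}\phi_j\mathcal{R}^j$, where $\phi_j\in A_X^{\ge q-j,*}$ is a Chern--Weil form, hence closed. Multiplication by $\phi_j$ is a chain map $A^{*,*}_X/A_X^{>j,*}\to A^{*,*}_X/A_X^{>q,*}$. Since $\tau_j(a)$ is represented by $\frac{(-1)^j}{j!}\Tr(\mathcal{R}^ja)$, the map $\tau_q$ factors through $(\tau_0,\ldots,\tau_{r-1})$. So $m\le\min(q+1,r)$, and Corollary~\ref{cor.factor} applies to every $\ell\le m$.
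\end{proof}

For general resolutions and general morphisms, a condition on the rank is necessary.

\begin{example}\label{ex.rank}
Let $\sF$ have a resolution $\varphi\colon\sE^{-1}\to\sE^0$ by line bundles. We construct a continuous $L_\infty$ morphism $g\colon L\rightsquigarrow A_X^{1,*}[2]$ of length $\le2$ with $g_1(\Id)=\sigma_1(\Id)$ in cohomology.

Restrict all cochains to $\C\oplus\CE(L)$, so that the $A$-valued ones are graded central. Let $\fd$ be the differential on cochains induced by $\debar$ and $Q$. Write
\[ x=\alpha e_0+\alpha'e_{-1}+\beta+\gamma,\]
where $e_i$ is the projector onto $\sE^i$, the cochains $\alpha,\alpha'$ are $A$-valued, $\beta=e_0xe_{-1}$ and $\gamma=e_{-1}xe_0$. Put $v=\Tr x=\alpha-\alpha'$, $\mu=\Tr(\beta\gamma)$ and $\nu=\Tr(\varphi\gamma)$. Then
\[ x^2=\mu\Id+v(\beta-\gamma),\qquad[\varphi,x]=\nu\Id+v\varphi,\qquad\Tr(x^3)=3v\mu .\]
Equation \eqref{equ.twisting} reads $\fd x+[\varphi,x]+x^2=0$. It gives $\fd\alpha=\fd\alpha'=-\mu-\nu$ and $\fd\gamma=v\gamma$. Hence $\fd v=0$, $\fd\nu=v\nu$, and
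\[ \tfrac16\Tr(x^3)=\fd\psi,\qquad \psi=\tfrac12(v\alpha-\nu).\]
The left hand side is the $A^{0,*}_X$-component of $\pi\cs_1$. So the cocycle $g=\pi\cs_1-(\fd+\de)\psi$ takes values in $A^{1,*}_X$ and has length $\le2$. Since $\nu(\Id)=0$, it sends $\Id$ to a representative of $\sigma_1(\Id)$.

Now let $\mathcal{N}$ be the line bundle on $\C^2\setminus\{0\}$ with transition function $\exp(1/(z_1z_2))$ for the cover $\{z_1\ne0\}$, $\{z_2\ne0\}$. It is topologically trivial. Its Atiyah class is represented by the \v{C}ech cocycle $d(1/(z_1z_2))$, which is not a coboundary. Let $X$ be the total space of $\mathcal{N}$, and let $\varphi$ be the tautological section of the pullback of $\mathcal{N}$.

The class $\tau_q(\Id)$ is a multiple of the image of the de Rham class $\operatorname{ch}_q(\sE^0)-\operatorname{ch}_q(\sE^{-1})$, so it vanishes for every $q$. On the other hand $\sigma_1(\Id)\ne0$, because its restriction to the zero section is $\At(\mathcal{N})$, up to sign. Thus for $\ell=2$ Theorem~\ref{thm.converse} fails when all ranks are $\le1$.
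\end{example}

\section{The projective case}
\label{sec.projective}

Continuity entered the proof of Theorem~\ref{thm.converse} only through Connes' theorem. On a projective manifold we can use the algebraic HKR theorem instead. In this section tensor products are algebraic.

\begin{theorem}\label{thm.projective}
Let $X$ be projective, and let $\sE^*\to\sF$ be a finite locally free resolution with some term of rank $\ge\ell$. If $\tau_q(a)=0$ for every $q<\ell$, then $g_1(a)=0$ in cohomology for every $L_\infty$ morphism $g$ of length $\le\ell$ from $L$ to an abelian DG-Lie algebra.
\end{theorem}

\begin{proof}
We use Jouanolou's device \cite{Jou}. Embed $X$ in $\mathbb{P}^n$, and let $Y$ be the variety of idempotent endomorphisms of $\C^{n+1}$ whose image is a point of $X$. Then $Y$ is smooth and affine, and $p\colon Y\to X$ is a Zariski locally trivial bundle with fibre $\mathbb{A}^n$. Orthogonal projection gives a smooth section $j\colon X\to Y$. By GAGA the complex $\sE^*$ is algebraic. Using algebraic relative forms and the relative de Rham differential, put
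\[ A'=\Gamma(Y,\Omega^*_{Y/X}),\qquad P'=\Gamma(Y,\Omega^*_{Y/X}\otimes p^*\sE^*),\qquad L'=\End_{A'}(P').\]
Let $D'$ be the algebra of K\"ahler forms of the graded algebra $A'$, and define $T'_q$ and $M'_q$ as before. Pullback by $j$, followed by projection onto $(0,*)$-forms, kills $p^*\Omega^1_X$. It gives morphisms of DG-algebras $A'\to A$, $L'\to L$ and $D'\to D$.

Over an affine open set $U\subset X$ trivialising $p$ we have
\[ A'=\Oh(U)\otimes\C[y_i,\theta_i],\qquad D'=\Omega^*(U)\otimes\C[y_i,\theta_i,\dd y_i,\dd\theta_i],\]
with differential $y_i\mapsto\theta_i$, $\dd y_i\mapsto-\dd\theta_i$. So $L'$ and $(D')^{q,*}$ are the global sections of resolutions of $\HOM^*_{\Oh_X}(\sE^*,\sE^*)$ and of $\Omega^q_X$. The terms of these resolutions are acyclic, because $p$ and $Y$ are affine. By GAGA and Lemma~\ref{lem.derham}, the maps $L'\to L$ and $T'_q\to T_q$ are quasi-isomorphisms.

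Choose algebraic connections on the bundles $p^*\sE^i$, and take for $\nabla$ their pullback by $j$. Section~\ref{sec.lifting} then gives cocycles $\cs'_q$ and $\kappa'_q$ on $C(L')$, compatible with $\cs_q$ and $\kappa_q$. Represent $a$ by a cocycle $a'\in L'$, which we may assume homogeneous. For $q<\ell$ the element $\cs'_q(a')$ is exact in $T'_q$, so $\kappa'_q(a')$ is exact in $M'_q$.

The algebra $A'$ is the exterior algebra of a finitely generated projective module over the smooth algebra $\Oh(Y)$. So the Euler homotopy and the proof of Lemma~\ref{lem.cyclic} apply to $L'$, with the classical HKR theorem \cite[3.4.4]{Lod} in place of Connes' theorem and $H^*_{dR}(Y)$ in place of $H^*_{dR}(X)$. The proof of Proposition~\ref{prop.zigzag} now shows that $a'$ is exact in $C(L')_{\le\ell}$. Its image is exact in $G(L)_{\le\ell}$, hence in $\CE(L)_{\le\ell}$ by the algebraic case of Proposition~\ref{prop.LQT}. Every $g$ of length $\le\ell$ factors through this complex.
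\end{proof}

\begin{corollary}\label{cor.optimal}
For every $q\ge0$ there is a vector bundle $\sF$ on a projective manifold such that, for every finite locally free resolution of $\sF$, the minimal length of a lifting of $\tau_q$ is exactly $q+1$. No shorter $L_\infty$ morphism agrees with $\tau_q$ even on $\Ext^2_X(\sF,\sF)$.
\end{corollary}

\begin{proof}
Let $X$ be the product of $\mathbb{P}^q$ with an abelian surface, let $0\ne\eta\in H^2(X,\Oh_X)$, and let $\sF=\oplus_{i=0}^q\Oh(i)$ be pulled back from $\mathbb{P}^q$. Consider the diagonal class $a\in\Ext^2_X(\sF,\sF)$ with entries $(-1)^{q-i}\binom qi\eta$. With $\omega=-\At(\Oh(1))$ we have
\[ \sigma_k(a)=\frac1{k!}\sum_{i=0}^q(-1)^{q-i}\binom qi\,i^k\ \omega^k\eta .\]
This vanishes for $k<q$ and equals $\omega^q\eta\ne0$ for $k=q$. Since $X$ is projective, $\tau_k(a)=0$ for $k<q$ and $\tau_q(a)\ne0$. Every resolution has $\operatorname{rank}\sE^0\ge q+1$. The lower bound is trivial for $q=0$, and for $q>0$ it follows from Theorem~\ref{thm.projective} with $\ell=q$. The upper bound is Theorem~\ref{thm.lift}.
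\end{proof}

\end{document}
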